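\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,enumerate,xcolor}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\Gf}{G\setminus\{f\}}
\newcommand{\Hf}{H\setminus\{f\}}
\newcommand{\Hg}{H\setminus\{g\}}
\newcommand{\first}[3]{\mathsf{first}_{#1}(#2,#3)}
\newcommand{\last}[3]{\mathsf{last}_{#1}(#2,#3)}
\newcommand{\stored}[1]{\par\smallskip\noindent
  \colorbox{black!12}{\parbox{\dimexpr\linewidth-2\fboxsep\relax}{#1}}\par\smallskip}

\title{A Short Proof of Fault-Tolerant Reachability Labeling\\ in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

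\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Chechik, Mozes and Weimann: every directed planar
graph $G$ has vertex labels of polylogarithmic size, such that the labels of $s$, $t$ and
$f$ reveal in polylogarithmic time whether $s$ can reach $t$ after $f$ fails. Beyond the
classical separator lemma, the proof makes no use of a planar embedding.
\end{abstract}

\section{Introduction}

A \emph{reachability oracle} for a directed graph is a data structure that tells whether
one given vertex can reach another. A \emph{labeling scheme} splits such a structure among
the vertices, so that a query may read only the labels of the vertices it mentions.

\paragraph{Reachability oracles.}
For planar graphs, Thorup~\cite{Thorup} built a near-linear size oracle from separators
that consist of a few directed paths. His oracle can be distributed as labels of
$O(\log n)$ words. Holm, Rotenberg and Thorup~\cite{HRT} later obtained an oracle with
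linear size and constant query time.

\paragraph{Fault-tolerant reachability oracles.}
A \emph{fault-tolerant} query also names a failed vertex $f$, and asks whether $s$ can
reach $t$ in $\Gf$. Italiano, Karczmarz and Parotsidis~\cite{IKP} answered such queries in
planar graphs with $O(n\log n)$ space and $O(\log n)$ time. Their oracle is centralized.
It relies on dominator trees, range searching, and data structures for strong connectivity
under failures.

\paragraph{Fault-tolerant reachability labeling.}
Chechik, Mozes and Weimann~\cite{CMW} gave the first polylogarithmic labels for this
problem. Boneh, Chechik, Golan, Mozes and Weimann~\cite{BCGMW} presented the construction
in a modular form and extended it to approximate distances. Both proofs work with two
separators at once, the second one lying between $s$ and $f$, and both handle a failure on
a separator by analyzing how paths cross in the plane. The proof in~\cite{CMW} also needs
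special treatment of vertices that belong to many pieces of the decomposition. Its hardest
case, where all query vertices lie on one separator path, takes a nested system of detours
and four subcases.

\paragraph{Our results.}
We reprove the theorem of~\cite{CMW} without any of these ingredients. A \emph{word} has
$O(\log n)$ bits, and query times assume random access to the labels.

\begin{theorem}\label{thm:main}
Given a directed planar graph $G$ with $n$ vertices, one can compute in polynomial time
labels of $O(\log^4 n)$ words, such that the labels of any three vertices $s,t,f$ determine
in $O(\log^2 n)$ time whether $t$ is reachable from $s$ in $\Gf$.
\end{theorem}

Thorup's decomposition reduces the problem to a single question about a subgraph $H$ and a
directed path $P$ in it: can $s$ reach $t$ in $\Hf$ by way of $P$? We answer it with three
observations.
\begin{enumerate}
\item The first vertex of $P$ that $s$ can reach in $\Hf$ is given by a path-minimum query
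in a forest. This holds in every directed graph, whether or not $f$ is on $P$.
\item If all three query vertices are on $P$, then repeated halving of $P$ produces a
subpath that avoids $f$ and contains one of the other two. The first observation then
applies to that subpath. This too holds in every directed graph.
\item All that remains is to test whether $s$ can enter $P$, or $t$ can be reached from
$P$, within a given interval. Such a test is two \emph{non-faulty} queries, in planar
graphs obtained from $H$ by deleting and reversing edges.
\end{enumerate}

Several ideas come from earlier work. Section~\ref{sec:prelim} is Thorup's, and is included
for completeness. The reduction to a single path, the split according to whether $f\in P$,
the use of dominators to find first reachable vertices, and interval queries about entering
$P$ all appear in centralized form in~\cite{IKP}. Storing secondary labels of selected path
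vertices inside a label is taken from~\cite{CMW}. Dominator trees~\cite{LT79dom}, centroid
labels for path minima (see~\cite{KKKP}), and cutting an interval into a suffix and a
prefix of two blocks~\cite{Yao,AS} are standard tools. Our contribution is the three
reductions above and the way they are combined in Claim~\ref{cl:cases}. We do not optimize
the logarithmic factors, and we do not address approximate distances.

\section{Preliminaries}\label{sec:prelim}

Walks and paths are directed unless stated otherwise. A path is simple and may be a single
vertex. A walk \emph{touches} a path $P$ if they share a vertex. We identify the vertices
of $P$ with their positions $0,1,2,\dots$ on $P$, and write $P[i,j]$ for the subpath from
$i$ to $j$. In a graph $X$, let $\first{X}{v}{P}$ be the first vertex of $P$ that $v$ can
reach, and let $\last{X}{v}{P}$ be the last vertex of $P$ that can reach $v$. If $P$ is a
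path of $X$, then
\begin{equation}\label{eq:touch}
\text{some $s$-to-$t$ walk in $X$ touches $P$}
\iff \first{X}{s}{P}\le\last{X}{t}{P},
\end{equation}
where the inequality counts as false if either vertex does not exist. Indeed, any vertex of
$P$ on such a walk lies between these two, and conversely $P$ leads from the former to the
latter.

\paragraph{The decomposition.}
A \emph{root path} of a rooted tree is an undirected tree path that starts at the root. We
use one result about planar graphs.

\begin{fact}[Lipton and Tarjan~\cite{LT}, in the form of {\cite[Lemma 2.3]{Thorup}}]\label{fact:sep}
Given a connected undirected planar graph, a rooted spanning tree, and a vertex set $W$, one
can find in linear time three root paths such that, after their vertices are deleted, every
connected component contains at most $|W|/2$ vertices of $W$.
\end{fact}

\begin{lemma}[Thorup~\cite{Thorup}]\label{lem:pieces}
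For every directed planar graph $G$ one can compute in polynomial time a family of
\emph{pieces} $(H,P)$, where $H$ is a subgraph of $G$ and $P$ is a path of $H$, such that
\begin{enumerate}[(a)]
\item every vertex belongs to $H$ for only $O(\log n)$ pieces $(H,P)$, and
\item for every path $R$ of $G$ there is a piece $(H,P)$ such that $R$ lies in $H$ and
touches $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $G$ is weakly connected. Fix a vertex $r$ and let $U_{-1}=\{r\}$. For
$i\ge0$, let $U_i$ consist of the vertices reachable from $U_{i-1}$ if $i$ is even, and of
the vertices that can reach $U_{i-1}$ if $i$ is odd. The \emph{layers} $L_0=U_0$ and
$L_i=U_i\setminus U_{i-1}$, $i\ge1$, partition the vertices. Every path $R$ lies in two
consecutive layers. To see this, let $L_i$ be the lowest layer that $R$ visits, say at $v$.
If $i$ is even, the part of $R$ after $v$ lies in $U_i$ and the part before $v$ lies in
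$U_{i+1}$. If $i$ is odd, the two parts switch roles.

Let the parent of $v\in L_i\setminus\{r\}$ be its neighbor on a shortest path from
$U_{i-1}$ to $v$ (for even $i$) or from $v$ to $U_{i-1}$ (for odd $i$). This defines an
undirected spanning tree $T$ rooted at $r$. Along a root path the layer index never
decreases, and the part inside each layer is a directed path of $G$.

We run the following recursion from each set $W=L_i\cup L_{i+1}$, with the invariant that
every root path meets $W$ in a contiguous, possibly empty, segment. Apply
Fact~\ref{fact:sep} to the whole underlying graph of $G$, with $T$ and $W$, and let $S$ be
the vertex set of the three root paths. By the invariant, $S\cap W$ is the union of at most
six directed paths of $G[W]$. Output $(G[W],P)$ for each such path $P$. Then recurse on
every nonempty set $W\cap K$, where $K$ is a weak component of $G\setminus S$. The
invariant is preserved, since a root path meets $S$ in a prefix and the rest of it lies in
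one component.

A vertex is in at most two initial sets, and the subsets we recurse on are disjoint and
have size at most $|W|/2$. This gives (a). A path of $G[W]$ either contains a vertex of
$S\cap W$ or lies in a single set $W\cap K$, so (b) follows by induction on $|W|$.
\end{proof}

\paragraph{Thorup's non-faulty labeling.}
There are $O(n\log n)$ pieces, so a piece identifier fits in a word. Here and below, gray
boxes show what the labels contain.
\stored{For every piece $(H,P)$ with $v\in H$, in order of identifier, $v$ stores the
identifier, $\first{H}{v}{P}$ and $\last{H}{v}{P}$.}
\noindent
By Lemma~\ref{lem:pieces}(b), $s$ can reach $t$ if and only if the test~\eqref{eq:touch}
succeeds in a piece that both of them list. Thus every directed planar graph with at most
$n$ vertices has \emph{non-faulty labels} of $O(\log n)$ words that answer reachability
queries in $O(\log n)$ time.

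\section{The Labeling}\label{sec:labeling}

Every vertex stores its name and its non-faulty label in $G$. Queries with $f\in\{s,t\}$
are trivial, so assume $f\notin\{s,t\}$. By Lemma~\ref{lem:pieces}(b), $s$ can reach $t$ in
$\Gf$ if and only if some piece $(H,P)$ listed by both $s$ and $t$ gives a positive answer
to the following question:
\begin{equation}\label{eq:question}
\text{does $\Hf$ contain an $s$-to-$t$ walk that touches $P$?}\tag{$*$}
\end{equation}
If $f$ does not list the piece, then $f\notin H$ and the non-faulty labels answer
\eqref{eq:question}. It therefore suffices to fix one piece $(H,P)$ and to give the
vertices of $H$ labels of $O(\log^3 n)$ words that answer \eqref{eq:question} for
$s,t,f\in H$ in $O(\log n)$ time. Each vertex is in $O(\log n)$ pieces, so
Theorem~\ref{thm:main} will follow. Everything we store can be computed by polynomially
many graph searches and applications of Lemma~\ref{lem:pieces}.

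\subsection{When $f\notin P$}\label{sec:off}

By~\eqref{eq:touch}, we only need $\first{\Hf}{s}{P}$ and $\last{\Hf}{t}{P}$. We show how
to find them in any directed graph $H$ and for any position of $f$, on $P$ or off it.

Order the vertices of $H$ so that those of $P$ come first, in their order on $P$. Let
$m(s)$ be the smallest vertex reachable from $s$ in $H$. For $f\ne s$, let $m_f(s)$ be the
smallest vertex reachable from $s$ in $\Hf$. If $m_f(s)$ is on $P$ then it equals
$\first{\Hf}{s}{P}$, and otherwise the latter does not exist. So our task is to find
$m_f(s)$.

Call $g\ne s$ a \emph{dominator} of $s$ if every path from $s$ to $m(s)$ contains $g$. In
this case $m(g)=m(s)$, since $s$ reaches $g$ and $g$ reaches $m(s)$. If $f\neq s$ is not a
dominator of $s$, then $m_f(s)=m(s)$. For every $s$, fix a path $Q_s$ from $s$ to $m(s)$.
It contains all dominators of $s$.

\begin{claim}\label{cl:forest}
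There is a rooted forest $D$ on the vertices of $H$ in which the proper ancestors of each
vertex are exactly its dominators.
\end{claim}

\begin{proof}
If $s$ has a dominator, let its parent $g$ be the first one on $Q_s$. We show that the
dominators of $s$ are $g$ and the dominators of $g$. A dominator of $g$ lies after $g$ on
$Q_s$, so it differs from $s$. It is on every $s$-to-$m(s)$ path, because every such path
passes through $g$. Conversely, a dominator $f\ne g$ of $s$ lies after $g$ on $Q_s$. Hence
$s$ reaches $g$ avoiding $f$, so $g$ cannot reach $m(s)$ avoiding $f$. Finally, a parent has
one dominator fewer than its child, so the parent relation has no cycles.
\end{proof}

\begin{claim}\label{cl:min}
If $g$ is a proper ancestor of $s$ in $D$ and $f$ is a proper ancestor of $g$, then
\[ m_f(s)=\min\{m_g(s),\,m_f(g)\}. \]
\end{claim}

\begin{proof}
Since $f$ is a dominator of $g$, it lies after $g$ on $Q_s$. A path from $s$ in $\Hf$
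either avoids $g$ or has a suffix that starts at $g$. This proves ``$\ge$''.

For ``$\le$'', the prefix of $Q_s$ shows that $s$ reaches $g$ in $\Hf$, so
$m_f(s)\le m_f(g)$. Also, no path from $s$ in $\Hg$ visits $f$, as otherwise it could
continue from $f$ along $Q_s$ and reach $m(s)$ avoiding $g$. So $m_f(s)\le m_g(s)$.
\end{proof}

Every tree has a \emph{centroid}, a vertex whose removal leaves subtrees of at most half
the size. Remove a centroid from each tree of $D$ and recurse on the remaining subtrees.
Let $C(v)$ be the list, in order of removal, of the centroids of the $O(\log n)$ successive
trees that contain $v$. The list ends with $v$.
\stored{Every vertex $v$ stores $m(v)$, the interval of preorder numbers of its subtree in
$D$, and $C(v)$. For each $g\in C(v)\setminus\{v\}$ it stores both $m_g(v)$ and $m_v(g)$.}
\noindent
Given $s$ and $f$, the preorder intervals tell whether $f$ is a proper ancestor of $s$. If
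not, we return $m(s)$. Otherwise, let $g$ be the last common entry of $C(s)$ and $C(f)$.
Then $g$ is $s$, is $f$, or separates them in $D$. In the first two cases $m_f(s)$ itself is
stored, at $f$ or at $s$ respectively. In the third case $s$ stores $m_g(s)$ and $f$ stores
$m_f(g)$, and Claim~\ref{cl:min} gives $m_f(s)$.

The same construction, with $H$ and $P$ reversed, finds $\last{\Hf}{t}{P}$. We call the two
labels of $v$ together its \emph{basic label} for $(H,P)$, and we have proved the following.

\begin{corollary}\label{cor:basic}
Let $P$ be any path in any directed graph $H$ with at most $n$ vertices. The basic labels
for $(H,P)$ have $O(\log n)$ words, and support the following in $O(\log n)$ time.
\begin{enumerate}[(i)]
\item From the labels of $v\ne f$, find $\first{\Hf}{v}{P}$ and $\last{\Hf}{v}{P}$, if they
exist. Each is among the $O(\log n)$ vertices stored in these two labels.
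\item From the labels of $s,t,f$, where $f\notin P$ and $f\notin\{s,t\}$, answer
\eqref{eq:question}.
\end{enumerate}
\end{corollary}

\subsection{When $f\in P$}\label{sec:on}

Use Corollary~\ref{cor:basic}(i) to find
\[ a=\first{\Hf}{s}{P}\qquad\text{and}\qquad b=\last{\Hf}{t}{P}. \]
If one of them does not exist, the answer to \eqref{eq:question} is negative, so assume both
exist. Call $x\in P$ an \emph{entry} of $v$ if $H$ has a $v$-to-$x$ path whose only vertex
on $P$ is $x$. Call $y\in P$ an \emph{exit} of $v$ if $H$ has a $y$-to-$v$ path whose only
vertex on $P$ is $y$. These notions do not depend on $f$. A vertex of $P$ is its own only
entry and exit.

\begin{claim}\label{cl:cases}
The answer to \eqref{eq:question} is positive if and only if one of the following holds:
\begin{enumerate}[(1)]
\item $s$ has an entry $x$ with $f<x\le b$;
\item $t$ has an exit $y$ with $a\le y<f$;
\item $a$ can reach $b$ in $\Hf$.
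\end{enumerate}
\end{claim}

\begin{proof}
Under (1), go from $s$ to $x$, follow $P[x,b]$, and go from $b$ to $t$. The first part
avoids $f$ because it meets $P$ only at $x$, the second because $f<x$, and the third can be
chosen to avoid $f$ by the definition of $b$. Case (2) is symmetric. Under (3), $\Hf$ has a
walk from $s$ through $a$ and $b$ to $t$.

Conversely, let $R$ be an $s$-to-$t$ walk in $\Hf$ that touches $P$, first at $x$ and last
at $y$. Then $x$ is an entry of $s$ and $y$ is an exit of $t$. In $\Hf$, both are reachable
from $s$ and can reach $t$, so both lie in $P[a,b]$. If $x>f$ then (1) holds, and if $y<f$
then (2) holds. Otherwise $x<f<y$. Then $P[a,x]$, the part of $R$ from $x$ to $y$, and
$P[y,b]$ together avoid $f$, and (3) holds.
\end{proof}

We test these conditions with the following labels, constructed in
Section~\ref{sec:secondary}.

\begin{lemma}\label{lem:secondary}
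The vertices of $H$ have \emph{secondary labels} of $O(\log^2 n)$ words that support the
following in $O(\log n)$ time.
\begin{enumerate}[(A)]
\item From the labels of $v\in H$ and of vertices $i\le j$ of $P$, decide whether $v$ has
an entry in $P[i,j]$, and whether it has an exit in $P[i,j]$.
\item From the labels of $a,b,f\in P$ with $f\notin\{a,b\}$, decide whether $a$ can reach
$b$ in $\Hf$.
\end{enumerate}
\end{lemma}

The complete label for the piece $(H,P)$ is now as follows.
\stored{Every vertex $v$ of $H$ stores its basic label, its secondary label, and the
secondary label of every vertex of $P$ that is stored in its basic label. If $v\in P$, it
also stores its position and the secondary labels of its (at most two) neighbors $v-1$ and
$v+1$ on $P$.}
\noindent
This takes $O(\log^3 n)$ words. By Corollary~\ref{cor:basic}(i), the secondary labels of $a$
and $b$ are found in the labels of $s$, $t$ and $f$. Condition (1) requires $f<b$, and is
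then query (A) for $s$ and $P[f+1,b]$. Condition (2) requires $a<f$, and is then query (A)
for $t$ and $P[a,f-1]$. Condition (3) is query (B). So we answer \eqref{eq:question} in
$O(\log n)$ time, and only Lemma~\ref{lem:secondary} remains to be proved.

\section{Queries Along a Single Path}\label{sec:secondary}

For $0\le\ell\le\lceil\log_2|P|\rceil$, where $|P|$ is the number of vertices of $P$, cut
$P$ into \emph{blocks of level $\ell$} by grouping the vertices $i$ according to
$\lfloor i/2^\ell\rfloor$. Each block is a subpath of $P$. A block of level $\ell\ge1$
consists of at most two blocks of level $\ell-1$, its \emph{halves}. Given a set $X$ of two
or more vertices of $P$, the lowest-level block that contains $X$ has two halves, and both
of them meet $X$. The secondary label of a vertex of $P$ includes its position, so for
$|X|\le3$ we can find this block in $O(\log n)$ time.

\subsection{Entries and exits in an interval}

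We prove part (A) for entries. Exits are entries in the reversed graph, and are handled by
a second copy of the same labels.

Let $H^\circ$ be $H$ without the edges whose tail is on $P$. Then $x\in P$ is an entry of
$v$ exactly when $v$ can reach $x$ in $H^\circ$. For each level $\ell$, form
$H^{\rightarrow}_\ell$ from $H^\circ$ by putting back those edges of $P$ that lie inside a
block of level $\ell$. Form $H^{\leftarrow}_\ell$ in the same way, but put these edges back
reversed. Both graphs arise from $H$ by deleting and reversing edges, so both are planar.
\stored{For every level $\ell$, every vertex of $H$ stores its non-faulty labels in
$H^{\rightarrow}_\ell$ and in $H^{\leftarrow}_\ell$.}
\noindent
This takes $O(\log^2 n)$ words. Once a walk in either graph arrives at $P$, it can only move
within the current block, forward in $H^{\rightarrow}_\ell$ and backward in
$H^{\leftarrow}_\ell$. Hence, for $i,j\in P$:
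\begin{itemize}
\item $v$ reaches $i$ in $H^{\leftarrow}_\ell$ if and only if $v$ has an entry $x\ge i$ in
the level-$\ell$ block of $i$;
\item $v$ reaches $j$ in $H^{\rightarrow}_\ell$ if and only if $v$ has an entry $x\le j$ in
the level-$\ell$ block of $j$.
\end{itemize}
If $i=j$, take $\ell=0$. If $i<j$, let $\ell$ be the level of the halves of the lowest block
that contains both. Then $P[i,j]$ is the suffix of one half starting at $i$, followed by the
prefix of the other half ending at $j$. In both cases, $v$ has an entry in $P[i,j]$ if and
only if one of the two non-faulty queries above succeeds.

\subsection{Three vertices on the path}

We now prove part (B).
\stored{For every block $B$ that contains $v\in P$, and each half $B'$ of $B$, the vertex
$v$ stores its basic label for $(H,B')$.}
\noindent
These labels are defined in the whole graph $H$, but only the vertices of $B$ keep them. A
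vertex is in one block per level, so this takes $O(\log^2 n)$ words.

Given $a,b,f$, let $B$ be the lowest block that contains all three, and let $B'$ be the half
of $B$ that does not contain $f$. Then $B'$ contains $a$ or $b$, so \emph{every} $a$-to-$b$
walk touches $B'$. All three vertices store their basic labels for $(H,B')$, and
$f\notin B'$. Corollary~\ref{cor:basic}(ii) therefore decides whether $a$ can reach $b$ in
$\Hf$. This proves Lemma~\ref{lem:secondary}, and with it Theorem~\ref{thm:main}.\qed

\end{document}
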